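\documentclass[11pt,a4paper,fleqn,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inte}{int}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\cB{\mathcal B}
\def\cT{\mathcal T}

\title[Alexandrov--Fenchel inequalities for capillary hypersurfaces]{Neumann problem and Alexandrov--Fenchel inequalities for capillary hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weighted total mean curvatures of a strictly convex capillary hypersurface in a geodesic ball or a horoball of hyperbolic space form a log-concave sequence, provided the contact angle is at most $\pi/2$. Neither static nor horospherical convexity is assumed. Equality characterizes umbilical caps, and each inequality fails at every obtuse angle. The proof uses a linear Neumann problem on the hypersurface. It also gives unweighted inequalities in Euclidean and spherical balls.
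\end{abstract}

\maketitle

\section{Introduction}

The classical Alexandrov--Fenchel inequality says that the total mean curvatures of a Euclidean convex body form a log-concave sequence. The isoperimetric comparisons between two quermassintegrals follow from this three-term inequality \cite{Schneider}. Its analytic proofs combine an auxiliary linear equation with an integral formula of Bochner type; see Reilly \cite{Reilly}, De Lellis--Topping \cite{DT} and Shenfeld--van Handel \cite{SvH}.

In hyperbolic space, the two-term comparisons were recently proved for all convex bodies by Wei--Zhang \cite{WZ}. Three-term inequalities have been obtained for integrals weighted by a static potential $V$. The two lowest orders are due to Xia \cite{Xia} and Li--Xia \cite{LiXia}. All orders were obtained by Xu \cite{Xu} through mixed volumes, and by Weng \cite{Weng} and Bi--Hu \cite{BiHu} through Reilly formulas. These results concern closed hypersurfaces. At higher orders they assume static convexity, $h\ge (V_\nu/V)g$, which geodesic convexity does not imply.

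For hypersurfaces with boundary, Mei--Wang--Weng--Xia \cite{MWWX} proved the Alexandrov--Fenchel inequality for capillary convex bodies in a Euclidean half-space. On curved supports, most work concerns two-term comparisons obtained by curvature flows; see Scheuer--Wang--Xia \cite{SWX}, Weng--Xia \cite{WengXia} and Pan--Scheuer \cite{PS} for the ball, and Guo--Weng \cite{GW} for the horoball. Chen--Hu--Li \cite{CHL} used Reilly formulas to obtain low-order inequalities for free boundary hypersurfaces in a ball. We prove three-term inequalities of every order on these supports and determine the contact angles for which they hold.

Let $n\ge2$. Let $V=\cosh d(p,\cdot)$ with $p\in\HH^{n+1}$, or let $V=e^b$, where $b$ is a Busemann function increasing away from an ideal point $p$. In both cases $\bar\nabla^2V=V\bar g$. Fix a sublevel set $B=\{V\le V_0\}$ with nonempty interior. It is a geodesic ball or a horoball. Write $S=\partial B$, with outward unit normal $\bar N$.

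Let $\Sigma\subset B$ be a smooth compact connected embedded hypersurface with nonempty boundary $\partial\Sigma=\Sigma\cap S$. We call it a \emph{strictly convex capillary hypersurface} with contact angle $\theta\in(0,\pi)$ if
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item $\Sigma$ is the closure of $\partial\Omega\cap\inte B$ for a convex body $\Omega\subset B$;
\item the second fundamental form $h$, with respect to the outward normal $\nu$ of $\Omega$, is positive definite;
\item $\langle\nu,\bar N\rangle=-\cos\theta$ along $\partial\Sigma$.
\end{enumerate}
Put $H_j=\binom nj^{-1}\sigma_j(h)$ and
\[
I_j\coloneqq\int_\Sigma VH_j\,d\sigma,\qquad 0\le j\le n.
\]

\begin{thm}\label{thm:main}
Let $\Sigma$ be a strictly convex capillary hypersurface in a geodesic ball or a horoball of $\HH^{n+1}$, with contact angle $\theta\in(0,\pi/2]$. Then
\begin{equation}\label{eq:AF}
I_k^2\ge I_{k-1}I_{k+1},\qquad 1\le k\le n-1.
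\end{equation}
Equality holds for some $k$ if and only if $\Sigma$ is totally umbilical.
\end{thm}

The same method applies with the weight $V=1$ in every space form.

\begin{thm}\label{thm:unweighted}
Let $\Sigma^n$, $n\ge2$, be a compact connected immersed hypersurface with boundary in a space form of curvature $c$. Assume that $h>0$ and that $\Sigma$ has positive sectional curvature. Suppose that $\partial\Sigma$ lies on a totally umbilical hypersurface whose principal curvature with respect to a unit normal $\bar N$ is $a\ge0$, and that
\begin{equation}\label{eq:angle}
\bar N=\sin\theta\,\mu-\cos\theta\,\nu\qquad\text{on }\partial\Sigma,
\end{equation}
where $\mu$ is the outward conormal and $\theta\in(0,\pi/2]$ is constant. Then \eqref{eq:AF} holds with $V=1$, with equality if and only if $\Sigma$ is totally umbilical.
\end{thm}

For $c\ge0$, the condition on the sectional curvature follows from $h>0$. Thus Theorem~\ref{thm:unweighted} covers all strictly convex capillary hypersurfaces with $\theta\le\pi/2$ in a Euclidean ball or a convex spherical ball.

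\begin{cor}\label{cor}
Under the hypotheses of either theorem,
\[
I_k^{\,m-l}\ge I_l^{\,m-k}I_m^{\,k-l},\qquad 0\le l<k<m\le n.
\]
In particular, a strictly convex capillary hypersurface with $\theta\le\pi/2$ in a Euclidean ball satisfies
\begin{equation}\label{eq:gauss}
\int_\Sigma H_k\,d\sigma\ge|\Sigma|^{1-k/n}\,|\nu(\Sigma)|^{k/n},\qquad 1\le k\le n-1.
\end{equation}
Equality in any of these inequalities holds if and only if $\Sigma$ is totally umbilical.
\end{cor}

The restriction on the angle is necessary, even near a spherical cap.

\begin{thm}\label{thm:obtuse}
Let $\theta\in(\pi/2,\pi)$. Let $B$ and $V$ be as in Theorem~\ref{thm:main}, or let $V=1$ and let $B$ be a convex geodesic ball in a space form. Then $B$ contains strictly convex capillary hypersurfaces with contact angle $\theta$, arbitrarily close in $C^\infty$ to a spherical cap, such that
\[
I_k^2<I_{k-1}I_{k+1}\qquad\text{for all }1\le k\le n-1.
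\]
In hyperbolic space they can be chosen with $h>g$.
\end{thm}

\begin{rem}
These results fall short of the main open question in the subject, which is to remove convexity. The sharp Minkowski inequality for mean convex surfaces in $\RR^3$ was proved recently \cite{LiLi,LuoWei}. To our knowledge it remains open in higher dimensions, and we do not prove it here. Nor do we prove the two-term comparisons between capillary quermassintegrals, which involve additional boundary integrals.
\end{rem}

We now outline the proofs. The auxiliary equation and the interior part of the Reilly formula are those used for closed hypersurfaces in \cite{Weng,BiHu}. We solve that equation with the boundary condition $f_\mu=(V_\mu/V)f$. Since $\mu$ is a principal direction, the boundary terms that are linear in $f$ vanish. The remaining boundary term is a quadratic form, which is nonnegative when $\theta\le\pi/2$.

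For the interior term we show that the capillary condition forces $V_\nu\le0$. Hence geodesic convexity already implies static convexity in this setting. For an obtuse angle, the boundary form is negative on small caps, and rapid oscillations along $\partial\Sigma$ give the counterexamples.

\medskip
\noindent\textit{Organization of the paper.} Section~\ref{sec:prelim} collects the algebraic facts and the geometry of capillary hypersurfaces. Section~\ref{sec:neumann} treats the Neumann problem and derives an exact formula for the deficit. Section~\ref{sec:applications} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

We write $g$ and $\nabla$ for the induced metric and connection, and $h(X,Y)=\langle\bar\nabla_X\nu,Y\rangle$. Symmetric tensors are identified with endomorphisms using $g$. Components refer to an orthonormal principal frame, with principal curvatures $\kappa_i>0$.

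\subsection{Mixed discriminants}
Fix $1\le k\le n-1$. Let $\mathsf D$ be the mixed discriminant, normalized by $\mathsf D(A[n])=\det A$, where brackets denote repeated arguments. For symmetric $A,A'$ set
\[
\cB(A,A')\coloneqq\mathsf D\bigl(A,A',h[k-1],g[n-k-1]\bigr)
=\sum_{i\ne j}c_{ij}\bigl(A_{ii}A'_{jj}-A_{ij}A'_{ij}\bigr),
\]
where
\[
c_{ij}\coloneqq\frac{\sigma_{k-1}(\kappa|ij)}{k(k+1)\binom n{k+1}}>0
\]
and $\kappa|ij$ means that the two indicated entries are omitted. Then
\begin{equation}\label{eq:values}
\cB(g,g)=H_{k-1},\qquad \cB(g,h)=H_k,\qquad \cB(h,h)=H_{k+1}.
\end{equation}
Since $g$ and $h$ are positive definite, Alexandrov's inequality for mixed discriminants \cite[Section~5.5]{Schneider} gives the following.

\begin{lem}\label{lem:alexandrov}
If $W$ is symmetric and $\cB(g,W)=0$, then $\cB(W,W)\le0$, with equality only for $W=0$.
\end{lem}

Define the symmetric tensor $\cT(A)$ by $\langle\cT(A),A'\rangle=\cB(A,A')$. Its components are
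\begin{equation}\label{eq:T}
\cT(A)_{ii}=\sum_{j\ne i}c_{ij}A_{jj},\qquad \cT(A)_{ij}=-c_{ij}A_{ij}\quad(i\ne j).
\end{equation}
Up to a constant factor, $\cT(A)^i_j$ equals
\[
\delta^{i\,i_1\cdots i_k}_{j\,j_1\cdots j_k}A^{j_1}_{i_1}h^{j_2}_{i_2}\cdots h^{j_k}_{i_k}.
\]
In its divergence, the terms that differentiate $h$ vanish by the Codazzi equation and antisymmetry. Therefore
\begin{equation}\label{eq:divT}
(\dive\cT(A))_i=\sum_{j\ne i}c_{ij}\bigl(\nabla_iA_{jj}-\nabla_jA_{ij}\bigr).
\end{equation}
In particular, $\cT(g)$ and $\cT(h)$ are divergence-free. Both are positive definite and diagonal in every principal frame.

\subsection{The capillary boundary}
The following relations are standard; compare \cite{WangXia}.

\begin{lem}\label{lem:boundary}
Suppose that $\partial\Sigma$ lies on a totally umbilical hypersurface of principal curvature $a$, and that \eqref{eq:angle} holds for a constant $\theta\in(0,\pi)$. Then $\mu$ is a principal direction. In a principal frame with $e_n=\mu$,
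\begin{equation}\label{eq:q}
\nabla_{e_\alpha}\mu=q_\alpha e_\alpha,\qquad
q_\alpha\coloneqq\frac{a+\kappa_\alpha\cos\theta}{\sin\theta},\qquad 1\le\alpha\le n-1.
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{eq:angle} in a direction $e$ tangent to $\partial\Sigma$ gives
\[
ae=\sin\theta\,\bigl(\nabla_e\mu-h(e,\mu)\nu\bigr)-\cos\theta\,h(e).
\]
The normal component gives $h(e,\mu)=0$. The tangential component gives \eqref{eq:q}.
\end{proof}

\subsection{The static potential}
In the setting of Theorem~\ref{thm:main}, $\bar N=\bar\nabla V/|\bar\nabla V|$. The support $S$ has principal curvature $a=V/|\bar\nabla V|$, which is $\coth R$ for a ball of radius $R$ and $1$ for a horoball. Thus $a\ge1$, and
\begin{equation}\label{eq:V}
\nabla^2V=Vg-V_\nu h\quad\text{on }\Sigma,\qquad
\frac{V_\mu}{V}=\frac{\sin\theta}{a}\quad\text{on }\partial\Sigma.
\end{equation}
The next lemma is the hyperbolic counterpart of an observation of Lambert--Scheuer \cite{LS} on free boundary hypersurfaces in the Euclidean ball.

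\begin{lem}\label{lem:static}
Under the hypotheses of Theorem~\ref{thm:main}, $V_\nu\le0$ on $\Sigma$. In particular, $h>(V_\nu/V)g$.
\end{lem}

\begin{proof}
For $x\in B\setminus\{p\}$, let $\pi(x)\in S$ be the point reached by following the geodesic from $x$ in the direction $\bar\nabla V$. The map $\pi$ is continuous.

Let $y\in\partial\Sigma$. The totally geodesic hyperplane tangent to $\Sigma$ at $y$ supports $\Omega$. Since $\langle-\bar N,\nu\rangle=\cos\theta\ge0$, the geodesic from $y$ toward $p$ stays in the closed half-space opposite to $\Omega$. Hence $p\notin\inte\Omega$ and
\begin{equation}\label{eq:avoid}
\pi(\inte\Omega)\cap\partial\Sigma=\varnothing.
\end{equation}

Put $\omega=\Omega\cap S$. If $y\in\omega\setminus\Sigma$, choose a small ball $U$ about $y$ that misses $\Sigma$. The connected set $U\cap\inte B$ meets $\inte\Omega$ and misses $\partial\Omega$, so it lies in $\Omega$. Thus the boundary of $\omega$ in $S$ is contained in $\partial\Sigma$. The set $\omega\setminus\Sigma$ is nonempty, because $\Sigma$ meets $S$ transversally. It follows that the connected set $\pi(\inte\Omega)$ meets $\omega$. By \eqref{eq:avoid}, it lies in $\omega$.

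Now let $x\ne p$ be an interior point of $\Sigma$. By continuity, $\pi(x)\in\omega$. By convexity, the segment from $x$ to $\pi(x)$ lies in $\Omega$. Its initial direction is that of $\bar\nabla V$, so $V_\nu(x)\le0$. The remaining points follow by continuity.
\end{proof}

\section{The Neumann problem}\label{sec:neumann}

In this section $\Sigma$ is a compact connected hypersurface in a space form of curvature $c$. We assume $h>0$ and the hypotheses of Lemma~\ref{lem:boundary}, with any $\theta\in(0,\pi)$. The weight is either $V=1$ or, when $c=-1$, a static potential as above. In both cases $\nabla^2V$ is diagonal in every principal frame. Define
\begin{equation}\label{eq:coefficients}
\rho_{ij}\coloneqq c+\kappa_i\kappa_j+\frac{V_{jj}}V\quad(i\ne j),\qquad
\beta_\alpha\coloneqq q_\alpha-\frac{V_\mu}V.
\end{equation}

\subsection{A Reilly formula with capillary boundary}
For $f\in C^\infty(\Sigma)$, put $w=f/V$ and
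\[
Z\coloneqq V\nabla w,\qquad
D\coloneqq\nabla^2f-\frac fV\nabla^2V=V\nabla^2w+dV\otimes dw+dw\otimes dV.
\]
For every symmetric tensor $T$,
\begin{equation}\label{eq:divform}
V\langle T,D\rangle=T^{ij}\nabla_i(VZ_j).
\end{equation}

\begin{lem}\label{lem:reilly}
If $f_\mu=(V_\mu/V)f$ on $\partial\Sigma$, then
\begin{equation}\label{eq:orthogonal}
\int_\Sigma V\cB(g,D)\,d\sigma=\int_\Sigma V\cB(h,D)\,d\sigma=0
\end{equation}
and
\begin{equation}\label{eq:reilly}
\int_\Sigma V\cB(D,D)\,d\sigma
=\int_\Sigma V\sum_{i\ne j}c_{ij}\rho_{ij}Z_i^2\,d\sigma
+\int_{\partial\Sigma}V\sum_{\alpha<n}c_{n\alpha}\beta_\alpha Z_\alpha^2\,ds.
\end{equation}
\end{lem}

\begin{proof}
The boundary condition says that $w_\mu=0$, so $Z$ is tangent to $\partial\Sigma$. By \eqref{eq:divform}, for every symmetric $A$,
\begin{equation}\label{eq:parts}
\int_\Sigma V\cB(A,D)\,d\sigma
=-\int_\Sigma V\langle\dive\cT(A),Z\rangle\,d\sigma
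+\int_{\partial\Sigma}V\cT(A)(\mu,Z)\,ds.
\end{equation}
For $A=g$ or $A=h$, the tensor $\cT(A)$ is divergence-free and has $\mu$ as an eigenvector. This proves \eqref{eq:orthogonal}.

Take $A=D$. The Gauss equation and the Ricci identity give, for any function $u$ and $i\ne j$,
\[
\nabla_iu_{jj}-\nabla_ju_{ij}=-(c+\kappa_i\kappa_j)u_i.
\]
Apply this to $f$ and to $V$. Since $V_{ij}=0$ for $i\ne j$,
\[
\nabla_iD_{jj}-\nabla_jD_{ij}
=-(c+\kappa_i\kappa_j)(f_i-wV_i)-w_iV_{jj}=-\rho_{ij}Z_i.
\]
By \eqref{eq:divT}, this gives the interior term in \eqref{eq:reilly}.

On $\partial\Sigma$, differentiating $w_\mu=0$ tangentially and using \eqref{eq:q} gives $\nabla^2w(\mu,e_\alpha)=-q_\alpha w_\alpha$. Hence
\[
D_{n\alpha}=-Vq_\alpha w_\alpha+V_\mu w_\alpha=-\beta_\alpha Z_\alpha.
\]
By \eqref{eq:T}, $\cT(D)(\mu,Z)=\sum_\alpha c_{n\alpha}\beta_\alpha Z_\alpha^2$. Substitution in \eqref{eq:parts} completes the proof.
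\end{proof}

\subsection{Solvability and the deficit identity}
We seek a function $f$ and a constant $\lambda$ such that
\begin{equation}\label{eq:neumann}
\begin{cases}
\cB(g,D)=H_k-\lambda H_{k-1}&\text{in }\Sigma,\\
f_\mu=\dfrac{V_\mu}V f&\text{on }\partial\Sigma.
\end{cases}
\end{equation}

\begin{prop}\label{prop:deficit}
Problem \eqref{eq:neumann} has a smooth solution if and only if $\lambda=I_k/I_{k-1}$. The solution is unique up to a multiple of $V$. With $W\coloneqq h-\lambda g-D$, we have $\cB(g,W)=0$ and
\begin{equation}\label{eq:deficit}
\begin{aligned}
\frac{I_k^2}{I_{k-1}}-I_{k+1}
={}&-\int_\Sigma V\cB(W,W)\,d\sigma
+\int_\Sigma V\sum_{i\ne j}c_{ij}\rho_{ij}Z_i^2\,d\sigma\\
&+\int_{\partial\Sigma}V\sum_{\alpha<n}c_{n\alpha}\beta_\alpha Z_\alpha^2\,ds.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:divform}, the problem is equivalent to
\[
\dive\bigl(V^2\cT(g)\nabla w\bigr)=V(H_k-\lambda H_{k-1}),\qquad w_\mu|_{\partial\Sigma}=0.
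\]
The operator is uniformly elliptic. Since $\mu$ is an eigenvector of $\cT(g)$, the boundary condition is its natural conormal condition. The kernel consists of the constants. The Fredholm alternative and elliptic regularity give the first two assertions.

The equation and \eqref{eq:values} give $\cB(g,W)=0$. Expanding and using \eqref{eq:orthogonal}, we find
\[
\int_\Sigma V\cB(W,W)\,d\sigma
=I_{k+1}-2\lambda I_k+\lambda^2I_{k-1}+\int_\Sigma V\cB(D,D)\,d\sigma.
\]
Substituting $\lambda=I_k/I_{k-1}$ and \eqref{eq:reilly} proves \eqref{eq:deficit}.
\end{proof}

\section{Geometric applications}\label{sec:applications}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:unweighted}}
In the setting of Theorem~\ref{thm:main}, \eqref{eq:V} and Lemma~\ref{lem:static} give
\[
\rho_{ij}=\kappa_j\Bigl(\kappa_i-\frac{V_\nu}V\Bigr)>0.
\]
Since $a\ge1$ and $\theta\le\pi/2$,
\[
\beta_\alpha=\frac a{\sin\theta}-\frac{\sin\theta}a+\kappa_\alpha\cot\theta\ge0.
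\]
In the setting of Theorem~\ref{thm:unweighted}, $\rho_{ij}=c+\kappa_i\kappa_j>0$ is a sectional curvature, and $\beta_\alpha=q_\alpha\ge0$.

In both cases, Lemma~\ref{lem:alexandrov} shows that all three terms on the right of \eqref{eq:deficit} are nonnegative. This proves \eqref{eq:AF}.

If equality holds, then $W=0$ and $Z=0$. Thus $w$ is constant, $D=0$, and $h=\lambda g$. Conversely, a totally umbilical hypersurface has constant principal curvature $\kappa$. Then $I_j=\kappa^jI_0$ for all $j$, and equality holds. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The sequence $\log I_j$ is concave, and it is strictly concave unless $\Sigma$ is totally umbilical. This gives the first inequality and its equality case. In Euclidean space, the Gauss map of a strictly convex capillary hypersurface is injective and has Jacobian $H_n$. Hence $I_n=|\nu(\Sigma)|$, and \eqref{eq:gauss} is the case $l=0$, $m=n$.
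\end{proof}

\subsection{Proof of Theorem~\ref{thm:obtuse}}
Let $\Sigma_0$ be the part in $B$ of a small geodesic sphere that meets $S$ at angle $\theta$. Denote its principal curvature by $\kappa$. Its boundary is a round sphere, with
\[
\nabla_e\mu=qe,\qquad q=\frac{a+\kappa\cos\theta}{\sin\theta}.
\]
Take $\kappa>1$ so large that $q<0$. On $\partial\Sigma_0$, the functions $V$ and $V_\mu\ge0$ are constant. Hence $\beta\coloneqq q-V_\mu/V$ is a negative constant.

Write $\langle\cdot\rangle_0$ for the mean on $\Sigma_0$ with respect to $V\,d\sigma$, and put $H_i(A)=\binom ni^{-1}\sigma_i(A)$.

\smallskip
\noindent\emph{Step 1. An oscillating test function.}
We claim that there is $\psi\in C^\infty(\Sigma_0)$, with $\psi_\mu=q\psi$ on $\partial\Sigma_0$, for which $A\coloneqq-\nabla^2\psi-(\kappa^2+c)\psi g$ satisfies
\begin{equation}\label{eq:unstable}
\langle H_2(A)\rangle_0>\langle H_1(A)\rangle_0^2.
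\end{equation}

Let $\psi$ be any smooth function with this boundary condition, and put $E=d\psi\otimes d\psi-|\nabla\psi|^2g$. Bochner's formula gives
\[
2\sigma_2(\nabla^2\psi)=\dive\dive E+\Ric(\nabla\psi,\nabla\psi).
\]
For $e$ tangent to the boundary, $\nabla^2\psi(\mu,e)=e(\psi_\mu)-q\,e(\psi)=0$. Therefore, on $\partial\Sigma_0$,
\[
(\dive E)(\mu)=q\psi\Delta_\partial\psi+(n-1)q^3\psi^2,\qquad
E(\nabla V,\mu)=-V_\mu|\nabla_\partial\psi|^2.
\]
Integrating by parts twice, we obtain
\begin{equation}\label{eq:second}
\begin{aligned}
\int_{\Sigma_0}2V\sigma_2(\nabla^2\psi)\,d\sigma
={}&\int_{\Sigma_0}\bigl[V\Ric(\nabla\psi,\nabla\psi)+\langle\nabla^2V,E\rangle\bigr]d\sigma\\
&+\int_{\partial\Sigma_0}V\bigl[-\beta|\nabla_\partial\psi|^2+(n-1)q^3\psi^2\bigr]ds.
\end{aligned}
\end{equation}

Use collar coordinates $(y,d)$, where $d$ is the distance to $\partial\Sigma_0$. Let $\chi$ be a smooth cutoff equal to one near $0$ and vanishing on $[1,\infty)$. Let $\phi$ be an eigenfunction of $-\Delta_\partial$ with large eigenvalue $L^2$ and unit $L^2$ norm. Set
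\[
\psi=\phi(y)\,\chi(Ld)\,(1-qd).
\]
Then $\psi_\mu=q\psi$, and as $L\to\infty$,
\[
\int_{\Sigma_0}\psi^2\,d\sigma=O(L^{-1}),\qquad
\int_{\Sigma_0}|\nabla\psi|^2\,d\sigma=O(L),\qquad
\int_{\partial\Sigma_0}|\nabla_\partial\psi|^2\,ds=L^2.
\]
Green's formulas give $\int V\Delta\psi\,d\sigma=O(1)$ and $\int V\psi\Delta\psi\,d\sigma=O(L)$. Since $\beta<0$, \eqref{eq:second} yields
\[
\langle H_2(A)\rangle_0=c_0L^2+O(L),\qquad \langle H_1(A)\rangle_0=O(1),
\]
with $c_0>0$. Thus \eqref{eq:unstable} holds for large $L$. We fix this $\psi$.

\smallskip
\noindent\emph{Step 2. A variation with constant contact angle.}
Choose a smooth vector field $Y$ near $\Sigma_0$, tangent to $S$, with $\langle Y,\nu\rangle=1$ on $\Sigma_0$. Let $\Phi$ be its flow. For $u$ small in $C^1$, the hypersurface $\Sigma[u]=\{\Phi_{u(x)}(x):x\in\Sigma_0\}$ lies in $B$ and has its boundary on $S$.

Along the boundary, $\langle\nu,\bar N\rangle+\cos\theta$ is a smooth function of $(y,u,\nabla_\partial u,u_\mu)$ that vanishes at $u=0$. The first variations of $\nu$ and $\bar N$ are $-\nabla u+\kappa uY^T$ and $auY$, and $\langle Y,\mu\rangle=\cot\theta$. So its linearization is
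\[
-\sin\theta\,(u_\mu-qu).
\]
By the implicit function theorem, the contact angle equals $\theta$ exactly when $u_\mu=\Gamma(y,u,\nabla_\partial u)$. Here $\Gamma$ is smooth and
\[
\Gamma=qu+O\bigl(u^2+|\nabla_\partial u|^2\bigr).
\]
For a fixed small $d_0>0$, define
\[
u_t=t\psi+d\,\chi(d/d_0)\bigl[tq\phi(y)-\Gamma\bigl(y,t\phi(y),t\nabla_\partial\phi(y)\bigr)\bigr].
\]
On the boundary, $u_t=t\phi$ and $(u_t)_\mu=\Gamma(y,u_t,\nabla_\partial u_t)$. Moreover, $u_t=t\psi+O(t^2)$ in every $C^m$ norm.

Hence $\Sigma_t=\Sigma[u_t]$ has contact angle $\theta$, and its principal curvatures exceed $1$ for small $t$. The region it cuts off from $B$ is compact, connected and locally convex, hence convex. So $\Sigma_t$ is a strictly convex capillary hypersurface.

\smallskip
\noindent\emph{Step 3. Expansion of the deficit.}
The shape operator of $\Sigma_t$ is $h_t=\kappa\,\mathrm{Id}+tA+O(t^2)$. The tangential velocity does not contribute, because the shape operator of $\Sigma_0$ is a constant multiple of the identity.

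Let $m_i$ be the mean of $H_i(\kappa^{-1}h_t-\mathrm{Id})$ on $\Sigma_t$ with respect to $V\,d\sigma$. Then $m_i=O(t^i)$, and the binomial formula gives
\[
I_j=\kappa^jI_0\Bigl(1+jm_1+\tbinom j2m_2+O(t^3)\Bigr).
\]
Consequently, for $1\le k\le n-1$,
\begin{align*}
I_{k-1}I_{k+1}-I_k^2
&=\kappa^{2k}I_0^2\bigl(m_2-m_1^2+O(t^3)\bigr)\\
&=t^2\kappa^{2k-2}I_0^2\bigl(\langle H_2(A)\rangle_0-\langle H_1(A)\rangle_0^2\bigr)+O(t^3).
\end{align*}
By \eqref{eq:unstable}, this is positive for all $k$ and all small $t\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{BiHu} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.

\bibitem{CHL} Y. Chen, Y. Hu and H. Li, \emph{Geometric inequalities for free boundary hypersurfaces in a ball}, Ann. Global Anal. Geom. 62 (2022).

\bibitem{DT} C. De Lellis and P. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations 43 (2012).

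\bibitem{GW} J. Guo and L. Weng, \emph{Quermassintegral inequalities for capillary hypersurfaces in a horoball}, arXiv:2610.30771.

\bibitem{LS} B. Lambert and J. Scheuer, \emph{The inverse mean curvature flow perpendicular to the sphere}, Math. Ann. 364 (2016).

\bibitem{LiLi} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{LiXia} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019).

\bibitem{LuoWei} T. Luo and Y. Wei, \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, Math. Z. 310 (2025).

\bibitem{PS} S. Pan and J. Scheuer, \emph{Capillary quermassintegral inequalities in the unit ball}, arXiv:2604.15993.

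\bibitem{Reilly} R. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977).

\bibitem{SWX} J. Scheuer, G. Wang and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces with free boundary in a ball}, J. Differential Geom. 120 (2022).

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{WangXia} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019).

\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Weng} L. Weng, \emph{Neumann problem for Hessian equation and geometric inequalities in hyperbolic space}, arXiv preprint, 2026.

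\bibitem{WengXia} L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequality for convex hypersurfaces with capillary boundary in a ball}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{Xia} C. Xia, \emph{A Minkowski type inequality in space forms}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{Xu} B. Xu, \emph{Alexandrov--Fenchel inequalities for weighted curvature integrals in space forms}, arXiv:2610.40087.

\end{thebibliography}

\end{document}
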